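\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{MainThm}{Main Theorem}
\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rem}[Def]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{Step #1:}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grad}{grad}
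\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\begin{center}
{\Large\bfseries Einstein-Dirac-Maxwell Metrics with Torus Gauge Group\\ are Dense on Every Closed Spin Manifold}\\[0.3cm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} The Einstein-Dirac-Maxwell equation is variational, but its known solutions on closed Riemannian manifolds rest on special geometry. We prove that on a closed connected spin manifold of dimension $m\ge3$, every metric is a smooth limit of metrics that solve this equation with finitely many spinor fields and gauge group $U(1)^r$, where $r$ depends only on $m$. For non-degenerate negative Einstein metrics, in particular for hyperbolic metrics, no Maxwell field is needed. The proof combines the idea of induced gravity with a local rigidity theorem for the heat invariants of twisted Dirac operators.

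\medskip
\noindent\textbf{Keywords.} spin geometry, Einstein-Dirac-Maxwell equation, heat invariants, spectral action, spectral rigidity

\medskip
\noindent\textbf{Mathematics Subject Classification 2020.} 53C27, 53C25, 58E11, 58J50, 58J53

\section{Introduction}

The Einstein-Dirac-Maxwell equation couples a metric to spinor fields and to an electromagnetic potential. M\"uller and Nowaczyk \cite{MN17} formulated it as a variational problem on a natural finite dimensional bundle, allowing finitely many spinor fields with individual masses and charges. They proposed to find its solutions by critical point theory and to examine their moduli space. The first question about this space is whether it is empty. This is hard to decide by the usual methods, since the action is strongly indefinite and contains the Einstein-Hilbert functional.

We answer this question on all closed manifolds when the gauge group is a torus of sufficiently large rank. Let $M$ be a closed connected spin manifold of dimension $m\ge3$, and let $r\ge0$. A \emph{configuration} is a pair $x=(g,A)$ of a Riemannian metric and a form $A=(A_1,\dots,A_r)\in\Omega^1(M,\R^r)$, viewed as a connection on the trivial $U(1)^r$-bundle. We put $F:=dA$. A \emph{charge} $q\in\Z^r$ determines the form $qA:=\sum q_aA_a$, the connection $\nabla^g+i\,qA$ on the complex spinor bundle, and its Dirac operator $D^{g,qA}$. Let
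\[
\cE(g,A):=\int_M\big(\scal^g-\tfrac12|F|^2\big)\,dv^g .
\]
Given masses $\lambda_i\in\R$, charges $q_i\in\Z^r$ and signs $\varepsilon_i=\pm1$ for $1\le i\le N$, the action is
\[
\cE(g,A)+\sum_{i=1}^N\varepsilon_i\int_M\big(\lambda_i|\psi_i|^2-\Real\langle D^{g,q_iA}\psi_i,\psi_i\rangle\big)\,dv^g .
\]
Its critical points solve the \emph{Einstein-Dirac-Maxwell equation}
\begin{equation}\label{EDM}
\begin{split}
D^{g,q_iA}\psi_i&=\lambda_i\psi_i,\\
\Ric^g-\tfrac12\scal^g g&=\tfrac12T_F+\tfrac12\textstyle\sum_i\varepsilon_iT_{\psi_i},\\
\delta^gF&=-\textstyle\sum_i\varepsilon_i\,q_i\,j_{\psi_i}.
\end{split}
\end{equation}
The energy-momentum tensors $T_F,T_\psi$ and the current $j_\psi$ are recalled in Section \ref{SecNot}. For $r=1$ and $\varepsilon_i=+1$ this is the system of \cite[Sect.~3]{MN17}, up to normalizing constants. The signs appear already in the work of Kim and Friedrich \cite{KF00}.

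\begin{MainThm}[density of solutions]\label{Main1}
For every $m\ge3$ there is a number $r(m)$ with the following property. Let $M$ be a closed connected spin manifold of dimension $m$, let $r\ge r(m)$, and let $g$ be any Riemannian metric on $M$. Then there are smooth solutions of \eqref{EDM} with gauge group $U(1)^r$, each with finitely many spinor fields, whose metrics $g_\nu$ and curvature forms $F_\nu\neq0$ satisfy
\[
g_\nu\to g,\qquad F_\nu\to0\qquad\text{in }C^\infty .
\]
If $m\not\equiv3\bmod4$, all signs $\varepsilon_i$ can be taken to be $+1$.
\end{MainThm}

Thus the equation has no topological obstruction, and it is compatible with every non-empty open condition on the metric. For instance, it has solutions on manifolds that carry no Einstein metric. The solutions are truly coupled: an exact form $F_\nu\ne0$ is not coclosed, so the Dirac current does not vanish. Notice that \eqref{EDM} contains no free function, because each $\psi_i$ has to be an exact eigenspinor for the very fields that it generates.

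The proof has three parts. In Section \ref{SecSpec} we approximate $\cE$, and every other heat invariant, by a function of finitely many Dirac eigenvalues. This makes every configuration an approximate solution to infinite order. However, the approximation also cancels the Hessian of $\cE$ on all low frequencies, so the linearized equation is badly degenerate. In Section \ref{SecSol} we remove the degeneracy at configurations that are non-degenerate minima of a function of heat invariants, see Theorem \ref{ThmStable}. In Section \ref{SecRig} we find such configurations over a dense set of metrics. For this purpose we encode a Nash embedding in the Maxwell field and recover it from the heat invariants, see Theorem \ref{ThmRigid}.

Only the last part uses Maxwell fields, and we also obtain a result for the pure Einstein-Dirac equation. An Einstein metric is called \emph{non-degenerate} if it has no non-zero transverse traceless infinitesimal Einstein deformation.

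\begin{MainThm}[Einstein-Dirac equation]\label{Main2}
Let $g$ be a non-degenerate Einstein metric of negative scalar curvature on a closed connected spin manifold of dimension $m\ge3$. Then $g$ is a $C^\infty$-limit of metrics that solve \eqref{EDM} with $r=0$ and finitely many non-zero spinor fields. If $m\not\equiv3\bmod4$, all signs can be taken to be $+1$.
\end{MainThm}

This applies to all Einstein metrics of negative sectional curvature \cite[12.67]{Bes87}, and so to all closed hyperbolic spin manifolds. The theorems have the following limits. The number and the masses of the spinor fields are produced by the proof and are not prescribed. Our value of $r(m)$, given in Lemma \ref{LemModel}, is large, and we do not know whether Main Theorem \ref{Main1} holds for $r=0$ or $r=1$. For $m\equiv3\bmod4$ we use both signs, which amounts to using both irreducible Clifford modules.

As far as we know, earlier solutions on closed Riemannian manifolds come from Killing spinors, Sasakian structures, left-invariant metrics and products of such spaces \cite{KF00,Fri00a,Bel01}. They have a single spinor field. Variational existence results treat the equation obtained by varying the metric only within a conformal class, see \cite{MM19}. For a fixed metric, Lindstr\"om \cite{Lin26} constructs uncoupled Dirac-Yang-Mills pairs by index theory. Eddaoudi \cite{Edd26} shows that critical metrics of an eigenvalue ratio satisfy an equation of Einstein-Dirac type with several spinor fields. In Lorentzian signature, spherically symmetric solutions were found numerically in \cite{FSY99}.

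We use several ideas from elsewhere. That the modes of matter fields induce the Einstein-Hilbert action is due to Sakharov \cite{Sak67}, and it underlies the spectral action of Chamseddine and Connes \cite{CC97}. Landi and Rovelli \cite{LR97} observed formally that the energy-momentum tensors of high eigenspinors encode the Einstein equation. Leading terms of heat invariants are used to control Sobolev norms in \cite{OPS88}. Avoiding resonances by the choice of a parameter is familiar from singular perturbation theory \cite{MaMo02}. The inverse problem for the spectra of all powers of a line bundle is studied in \cite{GKSW10}.

\section{Spectral sums and heat invariants}\label{SecSpec}

\subsection{Notation and basic definitions}\label{SecNot}

For a two-form we put $|\omega|^2=\sum_{i<j}\omega_{ij}^2$. For a spinor field $\psi$ of charge $q$ and $\nabla=\nabla^g+i\,qA$, let
\begin{gather*}
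T_\psi(X,Y):=\tfrac12\Real\langle X\cdot\nabla_Y\psi+Y\cdot\nabla_X\psi,\psi\rangle,\qquad j_\psi(X):=\Real\langle iX\cdot\psi,\psi\rangle,\\
T_F(X,Y):=\textstyle\sum_a\langle X\lrcorner F_a,Y\lrcorner F_a\rangle-\tfrac12|F|^2g(X,Y).
\end{gather*}
Variations of a configuration are written $u=(h,a)$. We denote by $\|\cdot\|_t$ the norm of the Sobolev space $H^t$, and by $\grad$ and $\Hess$ the $L^2$-gradient and its derivative, all with respect to a background metric. Configurations are smooth unless a regularity is specified. A functional is \emph{invariant} if it is preserved by the flows of vector fields and by $A\mapsto A+d\phi$.

Estimates involving a parameter $\Lambda$ are meant for large $\Lambda$. The letters $c,C$ denote positive constants that do not depend on $\Lambda$ and may change from line to line.

\begin{Def}[spectral sum]
A \emph{spectral sum} is a finite linear combination of functionals $(g,A)\mapsto\Tr f(D^{g,qA})$ with $f\in C_c^\infty(\R)$ and $q\in\Z^r$.
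\end{Def}

Spectral sums are invariant, and they are smooth by the proof of Lemma \ref{LemApprox} below. The variation formula of Bourguignon and Gauduchon \cite{BG92}, see also \cite[Lem.~2.2]{KF00}, gives
\begin{equation}\label{EqVar}
d\Tr f(D^{g,qA})(h,a)=\sum_if'(\lambda_i)\int_M\big(-\tfrac12\langle T_{\psi_i},h\rangle+\langle j_{\psi_i},qa\rangle\big)\,dv^g ,
\end{equation}
where $(\psi_i)$ is an orthonormal basis of eigenspinors with eigenvalues $\lambda_i$. This is a finite sum.

\begin{Lem}[solutions from spectral sums]\label{LemSol}
If $d\cE_x=dS_x$ for a spectral sum $S$, then $x$ is part of a solution of \eqref{EDM}. For $m\not\equiv3\bmod4$ all signs can be taken to be $+1$.
\end{Lem}

\begin{proof}
We have $d\cE(h,a)=\int_M\langle-\Ric+\frac12\scal g+\frac12T_F,h\rangle-\langle\delta F,a\rangle$. Compare this with \eqref{EqVar}, absorb the absolute values of the coefficients into the spinor fields, and let $\varepsilon_i$ be their signs. This gives \eqref{EDM}.

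If $m$ is even, multiplication by the volume element changes $(\lambda,q,T_\psi,j_\psi)$ into $(-\lambda,q,-T_\psi,-j_\psi)$. If $m\equiv1\bmod4$, there is a parallel antilinear isometry of the spinor bundle that anticommutes with Clifford multiplication \cite[Sect.~1.7]{Fri00b}. It changes these data into $(-\lambda,-q,-T_\psi,j_\psi)$. In both cases a field with $\varepsilon=-1$ can be replaced by one with $\varepsilon=+1$.
\end{proof}

\subsection{Heat invariants}

As $t\searrow0$, we have $\Tr e^{-t(D^{g,qA})^2}\sim\sum_{k\ge0}t^{k-m/2}a_k(g,qA)$. The coefficient $a_k$ is the integral of a universal polynomial in $\Rm$, $qF$ and their covariant derivatives. It has weight $2k$, where $\Rm$ and $F$ have weight $2$ and $\nabla$ has weight $1$, see \cite{Gil95}.

\begin{Def}[heat invariant]
Let $\cI$ be the linear span of the functionals $(g,A)\mapsto a_k(g,qA)$ with $k\ge0$ and $q\in\Z^r$. Its elements are called \emph{heat invariants}.
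\end{Def}

Since $a_k(g,qA)$ is a polynomial in $q$, the space $\cI$ contains its homogeneous parts, evaluated at any $q\in\R^r$. In particular, $\cI$ is preserved by the scalings $A\mapsto\tau A$ with $\tau\ne0$. The volume, $\int\scal$ and $\int|F_a|^2$ are non-zero multiples of $a_0$, of $a_1$ and of the quadratic part of $a_2(g,A_a)$. Hence $\cE\in\cI$. We need two more families of heat invariants.

Let $\pm ib_1,\pm ib_2,\dots$ with $b_1\ge b_2\ge\dots\ge0$ be the eigenvalues of a two-form $\omega$ with respect to $g$. Define polynomials $P_k$ by
\begin{equation}\label{EqEH}
\prod_jzb_j\cot(zb_j)=\sum_{k\ge0}P_k(\omega)z^{2k}.
\end{equation}

\begin{Lem}[Euler-Heisenberg invariants]\label{LemEH}
For $q\in\R^r$, the functional $J_{k,q}(g,A):=\int_MP_k(qF)\,dv^g$ belongs to $\cI$.
\end{Lem}

\begin{proof}
For reasons of weight, the part of degree $2k$ in $q$ of $a_{2k}(g,qA)$ contains neither curvature nor derivatives of $F$. It can therefore be computed for a constant field on $\R^m$. There the trace of the heat kernel on the diagonal is $2^{[m/2]}(4\pi t)^{-m/2}\prod_jtb_j\coth(tb_j)$ by Mehler's formula, see \cite{Sch51} and \cite[Ch.~4]{BGV92}. So this part is a non-zero multiple of $J_{k,q}$.
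\end{proof}

\begin{Lem}[elliptic heat invariants]\label{LemY}
Let $K>m/2+5$ be an integer. There is $Y\in\cI$ that extends to a smooth functional on the configurations of class $H^K$ and satisfies, at every smooth $x=(g,A)$,
\begin{equation}\label{EqGarding}
d^2Y_x(u,u)+\|(\delta^gh,\delta^ga)\|_{K-1}^2\ge c\|u\|_K^2-C\|u\|_0^2 .
\end{equation}
\end{Lem}

\begin{proof}
We use the theorem of Branson, Gilkey and {\O}rsted \cite{BGO90}, see also \cite[Thm.~1.8]{BGK11}. Let $\nabla^*\nabla-E$ be an operator of Laplace type with bundle curvature $\Omega$, and let $k\ge3$. Write $S*T$ for the full contraction of $\nabla^{k-2}S$ with $\nabla^{k-2}T$. Then, modulo terms of degree at least three in $\Rm,E,\Omega$ and their derivatives, $(-1)^ka_k$ is a positive multiple of
\begin{multline*}
\int_M\tr\big((k^2-k-1)\scal*\scal+2\Ric*\Ric+4(2k+1)(k-1)\scal*E\\
+2(2k+1)\,\Omega*\Omega+4(2k+1)(2k-1)E*E\big).
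\end{multline*}
For $(D^{g,qA})^2$ we have $E=-\frac14\scal-i\,qF\cdot$, and $\Omega$ is the sum of the spin curvature and $i\,qF$. Dividing the trace by the rank, we get
\[
\tr E*E=\tfrac1{16}|\nabla^{k-2}\scal|^2+|\nabla^{k-2}qF|^2,\qquad
\tr\Omega*\Omega=-\tfrac18|\nabla^{k-2}\Rm|^2-2|\nabla^{k-2}qF|^2 .
\]
The coefficient of $|\nabla^{k-2}qF|^2$ is thus $8(2k+1)(k-1)>0$.

Let $\xi$ be a unit covector and $h(\xi,\cdot)=0$. On the level of principal symbols, the linearized curvatures satisfy $|\Rm|^2=|h|^2$, $|\Ric|^2=\frac14(|h|^2+(\tr h)^2)$ and $\scal^2=(\tr h)^2$. The purely metric terms of the integrand add up to
\[
-\tfrac14\big((2k-1)|h|^2-(\tr h)^2\big)\le-\tfrac14(2k-m)|h|^2 .
\]

Now let $Y$ be $(-1)^{K+1}$ times the sum of $a_K(g,0)$ and of the quadratic parts in $A_a$ of $a_{K+1}(g,A_a)$, $1\le a\le r$. The terms that are not displayed above can be integrated by parts. In $a_K(g,0)$ we can arrange that each factor carries at most $K-3$ covariant derivatives. The same is possible in $a_{K+1}$ for the terms with at least two curvature factors. In the terms with one curvature factor we can arrange at most $K-2$.

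Each monomial of $Y$ then contains at most $2K$ derivatives of $x$, with at most $K$ on each factor. By Sobolev multiplication, $Y$ is smooth on $H^K$. The undisplayed terms contribute $O(\|u\|_K\|u\|_{K-1})$ to $d^2Y_x(u,u)$. So the principal symbol of $d^2Y_x$ is positive definite on the pairs $(h,a)$ that annihilate $\xi$, and its radical consists of the pairs $(\xi\odot X,\xi\otimes\phi)$. The symbol of $(\delta^g,\delta^g)$ is injective on the latter. Hence \eqref{EqGarding} is G{\aa}rding's inequality.
\end{proof}

\subsection{Approximation of heat invariants by spectral sums}

We use the semiclassical functional calculus, see \cite[Ch.~8]{DS99} and \cite[Sect.~14.3]{Zwo12}. Let $P_y$ be non-negative self-adjoint operators of Laplace type that depend smoothly on $y$ in a compact finite dimensional parameter domain, and let $\varphi\in C_c^\infty(\R)$. The kernel of $\varphi(P_y/\Lambda^2)$ and its derivatives, restricted to the diagonal, have asymptotic expansions in powers of $\Lambda^{-1}$. These expansions hold in the $C^\infty$-topology, jointly in the point of $M$ and in $y$, since the parameter is carried through the parametrix construction. The expansion of the trace is \cite{EGV98}
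\begin{equation}\label{EqExp}
\Tr\varphi(P_y/\Lambda^2)\sim\sum_{k\ge0}c_k(\varphi)\,a_k(P_y)\,\Lambda^{m-2k},\qquad
c_k:=\frac{t_+^{m/2-k-1}}{\Gamma(m/2-k)} .
\end{equation}
Here $c_k$ is the non-zero homogeneous distribution defined by analytic continuation.

\begin{Lem}
For every $k$ there is $\varphi_k\in C_c^\infty(\R)$ with $c_l(\varphi_k)=\delta_{kl}$ for all $l\ge0$.
\end{Lem}

\begin{proof}
The $c_l$ have different degrees, so there are $\chi_j$ supported in $[-1,1]$ with $c_l(\chi_j)=\delta_{jl}$ for $l\le j$. For $0<\tau\le1$, the function $\tau^{j-m/2}\chi_j(\cdot/\tau)$ has the same property. For $j\ge m$ it tends to zero in $C^{j-m}$ as $\tau\to0$. We build $\varphi_k$ as a series. Its $j$-th term is the multiple of such a function that corrects the value of $c_j$, with $\tau$ so small that the term has $C^{j-m}$-norm at most $2^{-j}$ when $j\ge m$.
\end{proof}

We write each $I\in\cI$ in a fixed way as a linear combination of the $a_k(g,qA)$ with $q\in\Z^r$. Replacing $a_k(g,qA)$ by $\Lambda^{2k-m}\Tr\varphi_k\big((D^{g,qA})^2/\Lambda^2\big)$, we obtain a spectral sum $I^\Lambda$.

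Fix a configuration $\bar x=(\bar g,\bar A)$, and use $\bar g$ as background metric. Let $\cH$ be the space of variations $(0,\alpha)$ with $\alpha$ harmonic for $\bar g$, and let $\cH_\Z\subset\cH$ be the lattice of forms with periods in $2\pi\Z^r$. Heat invariants are invariant under translation by $\cH$. Spectral sums are invariant under translation by $\cH_\Z$, because the charges are integral.

\begin{Lem}[properties of the approximation]\label{LemApprox}
Let $I\in\cI$, and let $s>m/2+3$ be an integer. There is a ball $U\subset H^s$ around $0$ such that the following holds uniformly in $\alpha\in\cH$.
\begin{enumerate}
\item[(i)] The maps $I^\Lambda:\bar x+\alpha+U\to\R$ and $\grad I^\Lambda:\bar x+\alpha+U\to H^{s-1}$ are smooth. They and their derivatives up to order two are bounded by $\Lambda^c$. Moreover, $\Hess I^\Lambda:H^t\to H^{t-1}$ has norm at most $\Lambda^c$ for $1\le t\le s$.
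\item[(ii)] At $\bar x+\alpha$ we have $I^\Lambda-I=O(\Lambda^{-\infty})$, and $\grad(I^\Lambda-I)=O(\Lambda^{-\infty})$ in $C^\infty$.
\item[(iii)] There is $s_0$, depending only on $I$ and $\bar x$, with $|d^2(I^\Lambda-I)_{\bar x}(u,v)|\le C\Lambda^{-1}\|u\|_{s_0}\|v\|_{s_0}$.
\item[(iv)] $\Hess I^\Lambda(\bar x+\alpha)-\Hess I^\Lambda(\bar x)=O(\Lambda^{-\infty})$ in $\cL(H^s,H^{s-2})$.
\end{enumerate}
\end{Lem}

\begin{proof}
By periodicity we may keep $\alpha$ in a compact set. For (i) and (iv) it suffices to treat $S(x)=\Tr f(D_x/\Lambda)$, where $f\in C_c^\infty(\R)$ is even and $D_x=D^{g,qA}$.

(i) We use the identification of spinor bundles from \cite{BG92}, multiplied by the square root of the ratio of the volume forms. Then $D_x$ is a symmetric operator on the $L^2$-spinors of $\bar g$. Its leading coefficients are smooth functions of $g$. Its term of order zero is affine in $(\partial g,A)$, with coefficients that are smooth functions of $g$.

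By Sobolev multiplication and duality, $x\mapsto D_x\in\cL(H^t,H^{t-1})$ is smooth with bounded derivatives for all integers $1-s\le t\le s$. If $U$ is small, $D_x\pm i$ is uniformly invertible in these spaces. So $D_x$ is self-adjoint, and the min-max principle gives
\begin{equation}\label{EqWeyl}
\#\{\text{eigenvalues of }D_x\text{ in }[-\lambda,\lambda]\}\le C\lambda^m\qquad(\lambda\ge1).
\end{equation}

Let $\chi\in C_c^\infty(\R)$. Differentiating the Helffer-Sj\"ostrand formula shows that $x\mapsto\chi(D_x/\Lambda)\in\cL(L^2)$ is smooth. Each derivative is bounded uniformly in $\Lambda\ge1$ and for $\chi$ in a bounded subset of $C_c^\infty(\R)$. From
\[
\chi(D_x/\Lambda)=(D_x-i)^{-s}\,\big[(D_x-i)^{2s}\chi(D_x/\Lambda)\big]\,(D_x-i)^{-s}
\]
we get the bound $C\Lambda^{2s}$ for each derivative in $\cL(H^{-s},H^s)$. Next, write $\chi=\chi\chi_1^j$ with a cutoff function $\chi_1$. In the $j$-th derivative of the corresponding product of operators, every term has an undifferentiated factor. By \eqref{EqWeyl}, this derivative has rank $O(\Lambda^m)$. Hence $\chi(D_x/\Lambda)$ is smooth as a nuclear operator $H^{-s}\to H^s$, with bounds $C\Lambda^{2s+m}$.

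In particular $S$ is smooth, and
\[
dS_x(v)=\Lambda^{-1}\Tr\big(f'(D_x/\Lambda)\,dD_x(v)\big).
\]
By the form of the coefficients, $x\mapsto dD_x$ is smooth with bounded derivatives as a map into $\cL(H^{1-s},\cL(H^s,H^{-s}))$. This proves the bounds for $\grad S$ in $H^{s-1}$. The Hessian maps $H^s\to H^{s-1}$, and by symmetry also $H^{1-s}\to H^{-s}$. The last claim follows by interpolation.

(ii) By \eqref{EqExp}, $I^\Lambda-I$ is $O(\Lambda^{-\infty})$ with all derivatives along each smooth finite dimensional family of configurations. By \eqref{EqVar}, $\grad I^\Lambda$ is formed from derivatives of the kernels of $\varphi_k'(D_x^2/\Lambda^2)$ on the diagonal. So $\grad(I^\Lambda-I)$ has an asymptotic expansion in $C^\infty$. Its pairing with each fixed smooth variation is $O(\Lambda^{-\infty})$, so all coefficients vanish.

(iii) The continuous bilinear forms $\Lambda\,d^2(I^\Lambda-I)_{\bar x}$, $\Lambda\ge1$, on the Fr\'echet space of smooth variations are pointwise bounded, as we have just seen. By the Banach-Steinhaus theorem they are equicontinuous.

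(iv) Let $\rho(u):=S(\bar x+\alpha+u)-S(\bar x+u)$. Write $f(\lambda/\Lambda)=f_1(\lambda)+f_2(\lambda)$ by cutting off the Fourier transform to a fixed small interval $[-t_0,t_0]$. Then $|f_2(\lambda)|\le C_k\Lambda^{-k}(1+|\lambda|)^{-k}$ for all $k$, so $\Tr f_2(D_x)=O(\Lambda^{-\infty})$ by \eqref{EqWeyl}.

For smooth $x$, finite propagation speed shows that the kernel of $f_1(D_x)$ at $(p,p)$ depends only on $D_x$ in a small ball around $p$. On this ball $\alpha$ is exact, so it can be removed by a gauge transformation. Hence $\Tr f_1(D_{x+\alpha})=\Tr f_1(D_x)$. By continuity, $\rho=O(\Lambda^{-\infty})$ uniformly on $U$. For $\|v\|_s=1$, part (i) gives
\[
d^2\rho_0(v,v)=\tau^{-2}\big(\rho(\tau v)+\rho(-\tau v)-2\rho(0)\big)+O(\tau\Lambda^c).
\]
Taking for $\tau$ any negative power of $\Lambda$, we see that $\Hess\rho(0)=O(\Lambda^{-\infty})$ in $\cL(H^s,H^{-s})$. Now interpolate with the bound $\Lambda^c$ in $\cL(H^s,H^{s-1})$.
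\end{proof}

\section{Construction of solutions}\label{SecSol}

\subsection{Gauge fixing}

Assume from now on that $\bar g$ has no non-zero Killing fields. Let $V$ be the $L^2$-orthogonal complement of $\cH$, let $\Pi$ be the orthogonal projection onto $V$, and put
\[
B(h,a):=(\delta^{\bar g}h,\delta^{\bar g}a),\qquad R_x(X,\phi):=(L_Xg,\ X\lrcorner F+d\phi).
\]
Here $X$ is a vector field and $\phi\in C^\infty(M,\R^r)$. The differential of an invariant functional vanishes on $\im R_x$. The differential of a heat invariant vanishes on
\[
\cN_x:=\{(L_Xg,\ X\lrcorner F+\gamma)\mid\gamma\text{ closed}\}.
\]

\begin{Lem}[gauge fixing]\label{LemGauge}
Let $x=(g,A)$ be a configuration with $g$ sufficiently $C^2$-close to $\bar g$.
\begin{enumerate}
\item[(i)] The metric $g$ has no non-zero Killing fields, $\im BR_x=\im B$, and the space of smooth variations is $\cN_x\oplus(V\cap\ker B)$.
\item[(ii)] Let $S$ be invariant and let $(\cdot,\cdot)$ be a scalar product. If $dS_x(v)+(B(x-\bar x),Bv)=0$ for all smooth $v$, then $B(x-\bar x)=0$ and $dS_x=0$.
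\item[(iii)] Smooth $u\in V$ satisfy $\|u\|_0\le C\big(\|Bu\|_0+\dist_{L^2}(u,\cN_{\bar x})\big)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The operator $BR_x$ is triangular. Its first diagonal block $X\mapsto\delta^{\bar g}L_Xg$ is elliptic and invertible for $g=\bar g$, hence for $g$ nearby. The second block is the Laplacian on functions. Together with the Hodge decomposition this gives (i). For (ii), insert $v\in\im R_x$ with $Bv=B(x-\bar x)$.

For (iii), let $v=R_{\bar x}(X,\phi)+\alpha$ with $\alpha\in\cH$, and put $\eta:=\|Bu\|_0+\|u-v\|_0$. Then $\|Bv\|_{-1}\le C\eta$, so $\|X\|_1+\|d\phi\|_0\le C\eta$ by elliptic estimates. As $u\in V$, projection onto $\cH$ gives $\|\alpha\|_0\le C\eta$. Hence $\|u\|_0\le C\eta$.
\end{proof}

\subsection{An existence criterion}

Let $I\in\cI$ satisfy $dI_{\bar x}=d\cE_{\bar x}$. One possible choice is $I=\cE$. By Lemma \ref{LemApprox}(ii), $\bar x$ is a critical point of $\cE-I^\Lambda$ up to an error $O(\Lambda^{-\infty})$. Consider on $V$ the operator
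\[
L_\Lambda:=\Pi\big(\Hess(\cE-I^\Lambda)(\bar x)+B^*B\big).
\]

\begin{Lem}[small eigenvalues]\label{LemW}
The operator $L_\Lambda$ is self-adjoint with discrete spectrum. Let $W_\Lambda$ be its spectral subspace for $[-\Lambda^{-1},\Lambda^{-1}]$, and let $W_\Lambda'$ be the orthogonal complement in $V$. For every integer $s\ge2$ there is $c$ such that
\[
\dim W_\Lambda\le\Lambda^c,\qquad\|w\|_s\le\Lambda^c\|w\|_0\quad(w\in W_\Lambda),\qquad\|v\|_s\le\Lambda^c\|L_\Lambda v\|_{s-2}\quad(v\in W'_\Lambda).
\]
\end{Lem}

\begin{proof}
The differential operator $\Hess\cE(\bar x)+B^*B$ is elliptic of order two. Indeed, let $\xi$ be a unit covector. On the pairs $(h,a)$ that annihilate $\xi$, its symbol is the quadratic form $-\frac12(|h|^2-(\tr h)^2)-|a|^2$, which is non-degenerate for $m\ge3$. On the pairs $(\xi\odot X,\xi\otimes\phi)$ it is the symbol of $B^*B$, which is positive. These two subspaces are complementary and orthogonal for the symbol.

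By Lemma \ref{LemApprox}(i), $\Hess I^\Lambda(\bar x)$ is a symmetric perturbation of order one. This gives the first claim, the smoothness of the eigenvectors, and $\|v\|_t\le C\|L_\Lambda v\|_{t-2}+\Lambda^c\|v\|_{t-1}$ for integers $t\ge2$. By interpolation,
\[
\|v\|_t\le C\|L_\Lambda v\|_{t-2}+\Lambda^c\|v\|_0 .
\]
The estimate on $W'_\Lambda$ follows at once. The estimate on $W_\Lambda$ follows by induction on $t$, since $L_\Lambda$ preserves $W_\Lambda$. It bounds $\dim W_\Lambda$ by the min-max principle for a Laplacian.
\end{proof}

We do not need to know which eigenvalues of $L_\Lambda$ are small, provided that we can move all of them in the same direction.

\begin{Def}[stabilizer]
Let $Z_\Lambda$ be a fixed polynomial in finitely many spectral sums $I_j^{\Lambda_j}$, where $I_j\in\cI$ and the $\Lambda_j$ are fixed positive powers of $\Lambda$. We call $Z_\Lambda$ a \emph{stabilizer} if $\grad Z_\Lambda(\bar x+\alpha)=O(\Lambda^{-\infty})$ in $C^\infty$, uniformly in $\alpha\in\cH$, and if there is $c_0$ with
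\begin{equation}\label{EqStab}
d^2(Z_\Lambda)_{\bar x}(w,w)+\Lambda^{c_0}\|Bw\|_0^2\ge\|w\|_0^2\qquad(w\in W_\Lambda).
\end{equation}
\end{Def}

\begin{Thm}[existence criterion]\label{ThmCrit}
If there is a stabilizer, then there are smooth solutions of \eqref{EDM} with $(g_\nu,F_\nu)\to(\bar g,d\bar A)$ in $C^\infty$. For $m\not\equiv3\bmod4$ all signs can be taken to be $+1$.
\end{Thm}

\begin{proof}
Fix an integer $s>m/2+3$. It suffices to find solutions for which $(g,F)$ is arbitrarily close to $(\bar g,d\bar A)$ in $H^{s-1}$. By the product rule, $Z_\Lambda$ satisfies (i) and (iv) of Lemma \ref{LemApprox}. For $0<\theta\le1$ consider
\[
S_\theta(x):=\cE(x)-I^\Lambda(x)+\theta Z_\Lambda(x)+\tfrac12(1+\theta\Lambda^{c_0})\|B(x-\bar x)\|_0^2 .
\]
On $V$ we have $\Pi\Hess S_\theta(\bar x)=L_\Lambda+\theta P$, where $P:=\Pi(\Hess Z_\Lambda(\bar x)+\Lambda^{c_0}B^*B)$ has norm at most $\Lambda^c$ in $\cL(H^s,H^{s-2})$.

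\step{1 (choice of $\theta$)} Write $P$ as a block matrix $(P_{ij})$ with respect to $W_\Lambda\oplus W'_\Lambda$. By Lemma \ref{LemW}, all blocks have norm at most $\Lambda^c$. Put $d:=\dim W_\Lambda+1$. By \eqref{EqStab}, the ordered eigenvalues of $L_\Lambda+\theta P_{11}$ on $W_\Lambda$ increase in $\theta$ with slope at least one. So for every $\tau>0$, the set of $\theta$ for which one of them has modulus less than $\tau/(4d)$ has measure at most $\tau/2$. Choose $\theta\in[\tau,2\tau]$ outside this set.

Take $\tau=\Lambda^{-b}$ with $b$ fixed and large. Then $L_\Lambda+\theta P_{22}$ is invertible on $W'_\Lambda$ by a Neumann series, and its inverse has norm at most $\Lambda^c$ with $c$ independent of $b$. Its Schur complement differs from $L_\Lambda+\theta P_{11}$ by at most $\theta^2\Lambda^c$. For large $b$ this is less than $\tau/(8d)$. Therefore
\[
L_\Lambda+\theta P:V\cap H^s\to V\cap H^{s-2}
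\]
is invertible, and the norm of the inverse is bounded by a power of $\Lambda$.

\step{2 (solving on $V$)} For $\alpha\in\cH$ define $G_\alpha(u):=\Pi\grad S_\theta(\bar x+\alpha+u)$, a map from a ball in $V\cap H^s$ to $V\cap H^{s-2}$. By Lemma \ref{LemApprox}, Step 1 and the definition of a stabilizer, we have uniformly in $\alpha$
\[
\|G_\alpha(0)\|_{s-2}=O(\Lambda^{-\infty}),\qquad\|dG_\alpha(0)^{-1}\|\le\Lambda^c,\qquad\|d^2G_\alpha\|\le\Lambda^c .
\]
Here part (iv) transfers the bound for the inverse from $\alpha=0$ to all $\alpha$. By the contraction principle, $G_\alpha$ has a unique zero $u(\alpha)$ in the ball of radius $\Lambda^{-2c-1}$. It depends smoothly on $\alpha$ and is $O(\Lambda^{-\infty})$ in $H^s$.

\step{3 (solving on $\cH$)} The function $\alpha\mapsto S_\theta(\bar x+\alpha+u(\alpha))$ is $\cH_\Z$-periodic, so it attains a maximum. At the corresponding configuration $x$, the differential $dS_\theta$ vanishes on $V$ and on $\cH$. So $x$ is a critical point of $S_\theta$.

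\step{4 (regularity and gauge)} By the chain rule, the differential of $I^\Lambda-\theta Z_\Lambda$ at $x$ equals that of a spectral sum $S$. Thus
\[
\grad\cE(x)+(1+\theta\Lambda^{c_0})B^*B(x-\bar x)=\grad S(x).
\]
The left hand side is a quasilinear elliptic operator of order two, whose leading coefficients depend only on $g$. If $x\in H^t$ with $t\ge s$, then the eigenspinors lie in $H^t$. By \eqref{EqVar} the right hand side lies in $H^{t-1}$, and so $x\in H^{t+1}$. Hence $x$ is smooth. Lemma \ref{LemGauge}(ii) gives $d\cE_x=dS_x$, and Lemma \ref{LemSol} provides the spinor fields.
\end{proof}

\subsection{Stable configurations}

\begin{Def}[stable configuration]
A configuration $x=(g,A)$ is \emph{stable} if $g$ has no non-zero Killing fields and there are $I_0,\dots,I_l\in\cI$ with $d(I_0)_x=0$ such that, for all smooth $u$,
\[
Q(u):=d^2(I_0)_x(u,u)+\sum_{j=1}^ld(I_j)_x(u)^2\ge c\,\dist_{L^2}(u,\cN_x)^2 .
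\]
\end{Def}

\begin{Thm}\label{ThmStable}
The conclusion of Theorem \ref{ThmCrit} holds for every stable configuration $\bar x$.
\end{Thm}

\begin{proof}
We take $I=\cE$, $\Lambda_1=\Lambda^b$ and
\[
Z_\Lambda:=I_0^{\Lambda_1}+\tfrac12\sum_{j=1}^l\big(I_j^{\Lambda_1}-I_j(\bar x)\big)^2 .
\]
Its gradient at $\bar x+\alpha$ is $O(\Lambda^{-\infty})$ by Lemma \ref{LemApprox}(ii). By parts (ii) and (iii) of that lemma, there is $s_0$ independent of $b$ with
\[
|d^2(Z_\Lambda)_{\bar x}(w,w)-Q(w)|\le C\Lambda^{-b}\|w\|_{s_0}^2 .
\]
For $w\in W_\Lambda$ and $b$ large, the right hand side is $o(1)\|w\|_0^2$ by Lemma \ref{LemW}. Moreover, $Q(w)+\|Bw\|_0^2\ge c\|w\|_0^2$ by Lemma \ref{LemGauge}(iii). So a constant multiple of $Z_\Lambda$ is a stabilizer.
\end{proof}

\subsection{Einstein metrics}

\begin{proof}[Proof of Main Theorem \ref{Main2}]
Let $r=0$ and $\bar x=\bar g$, where $\Ric^{\bar g}=\kappa\bar g$ with $\kappa<0$. By Bochner's theorem there are no Killing fields. The heat invariant $I:=(m-2)\kappa\vol$ satisfies $dI_{\bar x}=d\cE_{\bar x}$.

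The elliptic self-adjoint operator $L_\infty:=\Hess(\cE-I)(\bar x)+B^*B$ is invertible. Indeed, let $L_\infty h=0$. Pairing with $\im R_{\bar x}$ gives $Bh=0$, so $h$ solves the linearized Einstein equation. Its trace reads $(\Delta-\kappa)\tr h=0$, whence $\tr h=0$. Now $h=0$ by non-degeneracy.

For $w\in W_\Lambda$, Lemma \ref{LemApprox}(iii) yields
\[
\|w\|_{-s_0}\le C\|L_\infty w\|_{-s_0}\le C\|L_\Lambda w\|_0+C\Lambda^{-1}\|w\|_{s_0}\le C\Lambda^{-1}\|w\|_{s_0}.
\]
Choose $K\ge s_0$ and $Y$ as in Lemma \ref{LemY}. Since $\|w\|_0^2\le C\|w\|_{-s_0}\|w\|_{s_0}$, we get
\begin{equation}\label{EqHigh}
\|w\|_0\le C\Lambda^{-1/2}\|w\|_K\qquad(w\in W_\Lambda).
\end{equation}

Put $Z_\Lambda:=Y^{\Lambda_1}-Y^{\Lambda_2}$, where $\Lambda_1$ is a large and $\Lambda_2$ a small positive power of $\Lambda$. Its gradient at $\bar x$ is $O(\Lambda^{-\infty})$. As in the previous proof, $d^2Y^{\Lambda_1}(w,w)=d^2Y(w,w)+o(1)\|w\|_0^2$ on $W_\Lambda$. By Lemma \ref{LemApprox}(i) and \eqref{EqHigh},
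\[
|d^2Y^{\Lambda_2}(w,w)|\le\Lambda_2^c\|w\|_1\|w\|_0=o(1)\|w\|_K^2 .
\]
Finally, Lemma \ref{LemW} gives
\[
\|Bw\|_{K-1}^2\le C\|Bw\|_0\|w\|_{2K-1}\le\Lambda^{c_0}\|Bw\|_0^2+\|w\|_0^2
\]
for some $c_0$. Together with \eqref{EqGarding} and \eqref{EqHigh}, these estimates prove \eqref{EqStab}. So Theorem \ref{ThmCrit} applies. The spinor fields do not all vanish, since metrics near $\bar g$ are not Ricci flat.
\end{proof}

\section{Existence of stable configurations}\label{SecRig}

\subsection{Free two-forms}

We regard an $\R^r$-valued two-form as a linear map $F_p:\Lambda^2T_pM\to\R^r$ at each point. We embed $\Lambda^3T_pM$ in $T_pM\otimes\Lambda^2T_pM$ by $X\wedge Y\wedge Z\mapsto\sum_{\rm cyc}X\otimes(Y\wedge Z)$. If $F$ is closed, then $\Lambda^3T_pM$ lies in the kernel of
\begin{equation}\label{EqFree}
T_pM\otimes\Lambda^2T_pM\to\R^r/\im F_p,\qquad X\otimes\sigma\mapsto(\nabla_XF)(\sigma).
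\end{equation}
This map does not depend on the connection.

\begin{Def}[free two-form]
A closed form $F$ is \emph{free} if, at every point $p$, the map $F_p$ is injective and the kernel of \eqref{EqFree} equals $\Lambda^3T_pM$.
\end{Def}

Among closed forms, this is a $C^1$-open condition.

\begin{Lem}\label{LemFree}
Let $F$ be free, and let $\Theta$ be an endomorphism field of $\Lambda^2TM$ of class $C^1$. If $F\circ\Theta$ is closed, then $\Theta$ is a constant multiple of the identity.
\end{Lem}

\begin{proof}
Reduce $d(F\circ\Theta)=0$ modulo $\im F_p$. For linearly independent $X,Y,Z$, we find that $\sum_{\rm cyc}X\otimes\Theta(Y\wedge Z)$ is a trivector. Its first factor lies in the span of $X,Y,Z$, so it is a multiple of $X\wedge Y\wedge Z$. Hence $Y\wedge Z$, $Z\wedge X$ and $X\wedge Y$ are eigenvectors of $\Theta$ with a common eigenvalue. Any two planes are joined by a chain of planes in which neighbours share a line, so $\Theta=\mu\,\mathrm{id}$ for a function $\mu$. Now $d\mu\wedge F=0$, and the components of $F$ span all two-forms. As $m\ge3$, this gives $d\mu=0$.
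\end{proof}

Let $G$ be the bundle of oriented two-planes in $TM$, a closed connected manifold. We represent its points by non-zero decomposable bivectors. Every configuration $x$ defines a map
\[
\Phi_x:G\to\R^r,\qquad\Phi_x(\sigma):=F(\sigma)/|\sigma|_g .
\]

\begin{Lem}[the model]\label{LemModel}
Put $n:=\frac12m(3m+11)+\binom{2m+3}{3}-1$ and $r(m):=\binom n2$. Let $r\ge r(m)$, and fix an isometric inclusion $\Lambda^2\R^n\subset\R^r$. For every metric $g_0$ there is $A_0$ such that $x_0=(g_0,A_0)$ has the following properties.
\begin{enumerate}
\item[(i)] The form $F_0=dA_0$ is free.
\item[(ii)] The map $\Phi_0:=\Phi_{x_0}$ is an embedding into the set of decomposable unit bivectors of $\R^n$.
\item[(iii)] If the planes $\Phi_0(\sigma)$ and $\Phi_0(\sigma')$ share a line, then $\sigma$ and $\sigma'$ lie over the same point of $M$.
\item[(iv)] For $q\in\Phi_0(G)$, the form $qF_0$ has rank at most two everywhere.
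\end{enumerate}
\end{Lem}

\begin{proof}
Embed $M$ in $\R^{2m}$. Let $\iota_2$ consist of all monomials of degrees $1$ to $3$, restricted to $M$ and multiplied by a small constant. By Nash's theorem \cite{Nas56}, the metric $g_0-\iota_2^*g_{\rm eucl}$ is induced by an embedding $\iota_1$ into $\R^{m(3m+11)/2}$. Then $\iota=(\iota_1,\iota_2):(M,g_0)\to\R^n$ is isometric.

Quadratic polynomials realize all $2$-jets at a point, so the second fundamental form $\mathrm{II}$ is injective on $\mathrm{Sym}^2T_pM$. Cubic polynomials realize all pairs of $1$-jets at two points, so $d\iota(T_pM)\cap d\iota(T_{p'}M)=0$ for $p\ne p'$.

Let $A_0:=\frac12\iota\wedge d\iota$. Suppressing $d\iota$, we have
\[
F_0(Y\wedge Z)=Y\wedge Z,\qquad(\nabla_XF_0)(Y\wedge Z)=\mathrm{II}(X,Y)\wedge Z-\mathrm{II}(X,Z)\wedge Y .
\]
So $\Phi_0$ sends a tangent plane to its image in $\R^n$. This gives (iii) and the injectivity of $\Phi_0$. Since $\mathrm{II}$ is injective and normal, the kernel of \eqref{EqFree} consists of the tensors whose symmetrization in the first two slots vanishes. These are the trivectors, which proves (i). A tensor $X\otimes\sigma\neq0$ is never a trivector, so $\Phi_0$ is an immersion. Finally, in (iv) the form $qF_0$ is the pullback of a decomposable form.
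\end{proof}

\subsection{Local rigidity}

Fix $x_0$ as in Lemma \ref{LemModel}. Let $\cJ\subset\cI$ be the span of the volume and of all $J_{k,q}$. It has countable dimension, since $J_{k,q}$ is polynomial in $q$. We will show that $\cJ$ determines the support function of $\Phi_x(G)$,
\[
\beta_x(q):=\max_G\langle q,\Phi_x\rangle=\max_Mb_1(qF).
\]
For $q=\Phi_0(\sigma)$, the function $\langle q,\Phi_0\rangle=1-\frac12|\Phi_0-q|^2$ has a unique and non-degenerate maximum at $\sigma$. By compactness there are $\eta>0$ and a neighbourhood $\cU$ of $x_0$, in the space of configurations of class $C^5$, with the following properties. Let $x\in\cU$, $\sigma\in G$ and $|q-\Phi_0(\sigma)|<\eta$.
\begin{enumerate}
\item[(a)] The function $\langle q,\Phi_x\rangle$ attains its maximum at a single point $\sigma_x(q)$. If $\sigma$ is a critical point of this function, then $\sigma_x(q)=\sigma$.
\item[(b)] We have $0.9\le\beta_x(q)\le1.1$, and $b_2(qF)\le0.1$ on $M$.
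\item[(c)] The form $F$ is free and $\Phi_x$ is an embedding. The normal space of $\Phi_x$ at $\sigma$ meets the open $\eta$-ball around $\Phi_0(\sigma)$.
\end{enumerate}
We write $\mathcal O$ for the open $\eta$-neighbourhood of $\Phi_0(G)$, and $\dot\Phi$ for the derivative of $\Phi_x$ in the direction of a variation $u$.

\begin{Lem}[the support function]\label{LemSupp}
For $x\in\cU$ and $q\in\mathcal O$,
\[
\lim_{k\to\infty}|J_{k,q}(x)|^{1/2k}=\frac{\beta_x(q)}\pi,\qquad
\lim_{k\to\infty}\frac{d(J_{k,q})_x(u)}{2k\,J_{k,q}(x)}=\frac{\langle q,\dot\Phi(\sigma_x(q))\rangle}{\beta_x(q)} .
\]
\end{Lem}

\begin{proof}
Consider two-forms $\omega$ with $b_1\le1.1$ and $b_2\le0.1$. We compute $P_k(\omega)$ from \eqref{EqEH} by Cauchy's formula. If $b_1\le0.6$, we integrate over $|z|=4\pi/3$ and get $\pi^{2k}P_k=O((3/4)^{2k})$. If $b_1\ge0.5$, we move the contour to $|z|=3\pi/(2b_1)$. It crosses only the simple poles $\pm\pi/b_1$, and we obtain
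\[
\pi^{2k}P_k=-2b_1^{2k}\prod_{j\ge2}\frac{\pi b_j}{b_1}\cot\frac{\pi b_j}{b_1}+O\big((3/4)^{2k}\big).
\]
In this range $b_1$ is a simple eigenvalue, and the product is smooth and positive. After inserting a cutoff, we have for all such $\omega$
\[
\pi^{2k}P_k(\omega)=-w(\omega)\,b_1^{2k}+O\big((3/4)^{2k}\big).
\]
Here $w\ge0$ is smooth, vanishes for $b_1\le0.5$ and is positive for $b_1\ge0.6$. The error estimate also holds for first derivatives in $\omega$ and in the metric, as we see by differentiating the contour integrals.

Insert $\omega=qF$ and integrate over $M$. By (b), the first term dominates, which gives the first limit. By (a), the function $b_1$ has a unique maximum point $p$, the base point of $\sigma_x(q)$. So the normalized measures $w\,b_1^{2k}dv^g$ converge to the Dirac measure at $p$, and the second limit equals $\dot b_1(p)/b_1(p)$. Finally, $b_1(p)$ is the maximum of $\langle q,\Phi_x\rangle$ on the fibre over $p$, and it is attained only at $\sigma_x(q)$. Therefore $\dot b_1(p)=\langle q,\dot\Phi(\sigma_x(q))\rangle$.
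\end{proof}

\begin{Thm}[local rigidity]\label{ThmRigid}
If $\cU$ is small enough, the following holds for $x\in\cU$.
\begin{enumerate}
\item[(i)] If $J(x)=J(x_0)$ for all $J\in\cJ$, then $(g,F)=\varphi^*(g_0,F_0)$ for a diffeomorphism $\varphi$ of class $C^4$. It tends to the identity in $C^4$ as $x\to x_0$ in $C^5$.
\item[(ii)] If $x$ and $u$ are smooth and $dJ_x(u)=0$ for all $J\in\cJ$, then $u\in\cN_x$.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) By Lemma \ref{LemSupp}, $\beta_x=\beta_{x_0}$ on $\mathcal O$. As the maximum point is unique, $\beta_x$ is differentiable at $q\in\mathcal O$, with gradient $\Phi_x(\sigma_x(q))$. At $q\in\Phi_0(G)$, the gradient of $\beta_{x_0}$ is $q$. Hence $\Phi_0(G)\subset\Phi_x(G)$. These are closed connected submanifolds of equal dimension, so they coincide. Thus $\Phi_0^{-1}\circ\Phi_x$ is a diffeomorphism of $G$ that is $C^4$-close to the identity.

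Suppose that $\sigma_1,\sigma_2\in\Lambda^2T_pM$ represent distinct planes that share a line. Then $\sigma_1+\sigma_2$ is decomposable. So $F(\sigma_1)$, $F(\sigma_2)$ and their sum are decomposable, which forces the planes $F(\sigma_1)$ and $F(\sigma_2)$ to share a line. By Lemma \ref{LemModel}(iii), the map $\Phi_0^{-1}\circ\Phi_x$ preserves fibres. It therefore covers a diffeomorphism $\varphi$ of $M$ that is $C^4$-close to the identity.

Put $(g',F'):=(\varphi^{-1})^*(g,F)$. Then $F'$ and $F_0$ have the same image at every point, so $F'=\mu F_0$ with $\mu$ constant by Lemma \ref{LemFree}. Since $F'$ is close to $F_0$, we have $\mu>0$. As $\Phi_x$ takes values in the unit sphere, $|\sigma|_{g'}=|F'(\sigma)|=\mu|\sigma|_{g_0}$ for decomposable $\sigma$. For $m\ge3$ this implies $g'=\mu g_0$. Equality of the volumes gives $\mu=1$.

(ii) Let $\sigma\in G$. By (a) and (c), we have $\sigma_x(q)=\sigma$ for all $q$ in a non-empty open subset of the normal space at $\sigma$. By Lemma \ref{LemSupp}, $\dot\Phi(\sigma)$ is orthogonal to these $q$, so it is tangent to $\Phi_x(G)$. For $\sigma=e_1\wedge e_2$ with $e_1,e_2$ orthonormal in $T_pM$, this means
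\begin{equation}\label{EqTangent}
da(\sigma)-\tfrac12\big(h(e_1,e_1)+h(e_2,e_2)\big)F(\sigma)=(\nabla_{X(\sigma)}F)(\sigma)+F(\sigma')
\end{equation}
with $X(\sigma)\in T_pM$ and $\sigma'\perp\sigma$. In particular, $da(\sigma)\equiv(\nabla_{X(\sigma)}F)(\sigma)$ modulo $\im F_p$ for all decomposable $\sigma\neq0$.

Let $\sigma_1,\sigma_2$ represent distinct planes that share a line, and put $\sigma_3=\sigma_1+\sigma_2$. Since $da$ is linear and $F$ is free,
\[
(X(\sigma_3)-X(\sigma_1))\otimes\sigma_1+(X(\sigma_3)-X(\sigma_2))\otimes\sigma_2
\]
is a trivector. As a map $T_p^*M\to\Lambda^2T_pM$ it has rank at most two, whereas a non-zero trivector has rank at least three. So it vanishes, and $X(\sigma_1)=X(\sigma_2)$. Thus $X(\sigma)$ depends only on $p$, and it defines a smooth vector field $X$.

Subtracting $R_x(X,0)$ from $u$ preserves the hypothesis and reduces us to the case $X=0$. Then $da=F\circ\Theta$ for an endomorphism field $\Theta$, so $da=\mu F$ with $\mu$ constant by Lemma \ref{LemFree}. Now \eqref{EqTangent} gives $h(e_1,e_1)+h(e_2,e_2)=2\mu$ for all orthonormal pairs, and so $h=\mu g$. From $d\vol(u)=0$ we get $\mu=0$. Hence $h=0$ and $a$ is closed.
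\end{proof}

\subsection{Stable configurations as minimizers}

\begin{Thm}\label{ThmExist}
Let $g_0$ have no non-zero Killing fields, and let $x_0$ be as in Lemma \ref{LemModel}. Then every $C^\infty$-neighbourhood of $x_0$ contains a stable configuration.
\end{Thm}

\begin{proof}
Let $K>m/2+5$ be any integer, and let $Y$ be as in Lemma \ref{LemY}. It suffices to find stable configurations arbitrarily close to $x_0$ in $H^K$. We define $B$, $\cH$ and $V$ with respect to $\bar x=x_0$, and the Sobolev norms by covariant derivatives of $g_0$. Put
\[
\cF(x):=Y(x)+\tfrac12\|B(x-x_0)\|_{K-1}^2,\qquad\mathcal B:=\{x_0+u\mid u\in V,\ \|u\|_K\le\rho\}.
\]
For small $\rho$ we have $\mathcal B\subset\cU$. By \eqref{EqGarding} and the continuity of $d^2\cF$, we may also assume that
\begin{equation}\label{EqConvex}
d^2\cF_y(v,v)\ge c\|v\|_K^2-C\|v\|_0^2\qquad(y\in\mathcal B,\ v\in H^K).
\end{equation}
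So $\cF$ is the sum of a convex and a weakly continuous functional on $\mathcal B$. In particular it is bounded below and weakly lower semicontinuous. Let $J_1,J_2,\dots$ span $\cJ$. These functionals are weakly continuous on $\mathcal B$. Hence, for each $\nu\in\mathbb N$,
\[
\cF_\nu(x):=\cF(x)+\frac\nu2\Big(\|B(x-x_0)\|_0^2+\sum_{j\le\nu}\big(J_j(x)-J_j(x_0)\big)^2\Big)
\]
has a minimizer $x_\nu$ on $\mathcal B$.

\step{1 (the minimizers converge to $x_0$)} We have $\cF_\nu(x_\nu)\le\cF(x_0)$. So every weak limit point $(g,A)$ of the sequence satisfies $B((g,A)-x_0)=0$ and has the same $\cJ$-invariants as $x_0$. By Theorem \ref{ThmRigid}(i), $(g,F)=\varphi^*(g_0,F_0)$. Write $\varphi=\exp X$, where $X$ is small in $C^4$ if $\rho$ is small. In the H\"older space $C^{0,1/2}$ we have
\[
0=\delta^{g_0}(\varphi^*g_0)=\delta^{g_0}L_Xg_0+O(\|X\|^2_{C^{2,1/2}}).
\]
As $g_0$ has no Killing fields, the Schauder estimate gives $X=0$. Now $A-A_0$ is closed, coclosed and orthogonal to the harmonic forms, so it vanishes. Thus $u_\nu:=x_\nu-x_0$ tends weakly to zero. By \eqref{EqConvex},
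\[
0\ge\cF(x_\nu)-\cF(x_0)\ge d\cF_{x_0}(u_\nu)+\tfrac c2\|u_\nu\|_K^2-\tfrac C2\|u_\nu\|_0^2 ,
\]
and so $\|u_\nu\|_K\to0$.

Fix a large $\nu$. Then $x:=x_\nu$ lies in the interior of $\mathcal B$. Since $\cF_\nu$ is invariant under translation by $\cH$, the point $x$ is critical for $I_0+\mathcal G$ in all of $H^K$, where
\begin{align*}
I_0&:=Y+\nu\sum_{j\le\nu}\big(J_j(x)-J_j(x_0)\big)J_j\in\cI,\\
\mathcal G(y)&:=\tfrac12\|B(y-x_0)\|_{K-1}^2+\tfrac\nu2\|B(y-x_0)\|_0^2 .
\end{align*}

\step{2 (regularity)} We use the parameter trick of \cite{Ang90}. The $J_j$ contain at most first derivatives of the configuration. So $d^2(I_0+\mathcal G)_x$ satisfies an inequality of the form \eqref{EqConvex}. For large $C$, the map $y\mapsto\grad(I_0+\mathcal G)(y)+C(y-x_0)$ is therefore a local diffeomorphism $H^K\to H^{-K}$ near $x$.

Let $\varphi_t$ be the flow of a smooth vector field $X$. Then $y_t:=\varphi_t^*x$ is continuous in $H^K$ and is critical for $I_0+\mathcal G_t$. Here $\mathcal G_t$ is formed like $\mathcal G$, with $\varphi_t^*x_0$ in place of $x_0$, and so it depends smoothly on $t$. Thus
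\[
\grad(I_0+\mathcal G_t)(y_t)+C(y_t-x_0)=C(y_t-x_0).
\]
By the implicit function theorem, $y_t\in H^K$ is a smooth function of $t$ and of the right hand side in $H^{-K}$. If $x\in H^l$, then $t\mapsto y_t$ is of class $C^{l+K}$ into $H^{-K}$, and hence into $H^K$. So $L_X^{l+K}x\in H^K$ for all $X$, and $x\in H^{l+2K}$. Therefore $x$ is smooth. Lemma \ref{LemGauge} now shows that $d(I_0)_x=0$ and that $x$ has no Killing fields.

\step{3 (non-degeneracy)} The form $d^2(\cF_\nu)_x$ is non-negative on $V\cap H^K$ and satisfies G{\aa}rding's inequality. Its null space is thus finite dimensional, and it consists of smooth variations by elliptic regularity. On $V\cap\ker B$, this form equals $Q_\nu$, where
\[
Q_l(u):=d^2(I_0)_x(u,u)+\nu\sum_{j\le l}d(J_j)_x(u)^2 .
\]
By Theorem \ref{ThmRigid}(ii) and Lemma \ref{LemGauge}(i), the only smooth $u\in V\cap\ker B$ annihilated by all $dJ_j$ is zero. So for some $l\ge\nu$ the form $Q_l$ is positive definite on $V\cap\ker B\cap H^K$. By G{\aa}rding's inequality and Rellich's theorem, $Q_l(u)\ge c\|u\|_0^2$ on this space.

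Since $I_0$ is critical at $x$, the space $\cN_x$ lies in the radical of $d^2(I_0)_x$, and hence in that of $Q_l$. Decompose any smooth $u$ as $v+u'$ with $v\in\cN_x$ and $u'\in V\cap\ker B$. Then
\[
Q_l(u)=Q_l(u')\ge c\|u'\|_0^2\ge c\dist_{L^2}(u,\cN_x)^2 .
\]
Hence $x$ is stable.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main1}]
Metrics without Killing fields are $C^\infty$-dense \cite{Ebi70}. By Theorem \ref{ThmExist}, every neighbourhood of $g$ therefore contains the metric of a stable configuration $(\bar g,\bar A)$ with $d\bar A\neq0$. As $\cI$ is preserved by scalings of $A$, the configuration $(\bar g,\tau\bar A)$ is stable for every $\tau>0$. Choose $\tau$ small and apply Theorem \ref{ThmStable}.
\end{proof}

\begin{Rem}[smaller gauge groups]
Theorem \ref{ThmStable} holds for every $r\ge0$. The large rank is used only to construct stable configurations. Therefore a single stable configuration with $r=1$ on a given manifold would produce solutions with gauge group $U(1)$ on it. Whether such a configuration always exists is an open question in inverse spectral geometry.
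\end{Rem}

\begin{thebibliography}{GKSW10}
\small
\bibitem[Ang90]{Ang90} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.
\bibitem[Bel01]{Bel01} F. Belgun, The Einstein-Dirac equation on Sasakian 3-manifolds, J. Geom. Phys. 37 (2001), 229--236.
\bibitem[BGK11]{BGK11} M. van den Berg, P. Gilkey, K. Kirsten, Growth of heat trace and heat content asymptotic coefficients, arXiv:1105.1762.
\bibitem[BGV92]{BGV92} N. Berline, E. Getzler, M. Vergne, Heat Kernels and Dirac Operators, Springer, 1992.
\bibitem[Bes87]{Bes87} A. Besse, Einstein Manifolds, Springer, 1987.
\bibitem[BG92]{BG92} J.-P. Bourguignon, P. Gauduchon, Spineurs, op\'erateurs de Dirac et variations de m\'etriques, Comm. Math. Phys. 144 (1992), 581--599.
\bibitem[BG{\O}90]{BGO90} T. Branson, P. Gilkey, B. {\O}rsted, Leading terms in the heat invariants, Proc. Amer. Math. Soc. 109 (1990), 437--450.
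\bibitem[CC97]{CC97} A. Chamseddine, A. Connes, The spectral action principle, Comm. Math. Phys. 186 (1997), 731--750.
\bibitem[DS99]{DS99} M. Dimassi, J. Sj\"ostrand, Spectral Asymptotics in the Semi-Classical Limit, Cambridge Univ. Press, 1999.
\bibitem[Ebi70]{Ebi70} D. Ebin, The manifold of Riemannian metrics, Proc. Sympos. Pure Math. 15 (1970), 11--40.
\bibitem[Edd26]{Edd26} M. Eddaoudi, Critical metrics for the Dirac-Yamabe eigenvalue ratio and Einstein-Dirac equations, arXiv:2610.33825.
\bibitem[EGV98]{EGV98} R. Estrada, J. M. Gracia-Bond\'ia, J. C. V\'arilly, On summability of distributions and spectral geometry, Comm. Math. Phys. 191 (1998), 219--248.
\bibitem[FSY99]{FSY99} F. Finster, J. Smoller, S.-T. Yau, Particle-like solutions of the Einstein-Dirac-Maxwell equations, Phys. Lett. A 259 (1999), 431--436.
\bibitem[Fri00a]{Fri00a} T. Friedrich, Solutions of the Einstein-Dirac equation on Riemannian 3-manifolds with constant scalar curvature, arXiv:math/0002182.
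\bibitem[Fri00b]{Fri00b} T. Friedrich, Dirac Operators in Riemannian Geometry, Amer. Math. Soc., 2000.
\bibitem[Gil95]{Gil95} P. Gilkey, Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem, 2nd ed., CRC Press, 1995.
\bibitem[GKSW10]{GKSW10} C. Gordon, W. Kirwin, D. Schueth, D. Webb, Quantum equivalent magnetic fields that are not classically equivalent, arXiv:1009.0404.
\bibitem[KF00]{KF00} E. C. Kim, T. Friedrich, The Einstein-Dirac equation on Riemannian spin manifolds, J. Geom. Phys. 33 (2000), 128--172.
\bibitem[LR97]{LR97} G. Landi, C. Rovelli, General relativity in terms of Dirac eigenvalues, Phys. Rev. Lett. 78 (1997), 3051--3054.
\bibitem[Lin26]{Lin26} A. Lindstr\"om, Uncoupled Dirac-Yang-Mills pairs on closed Riemannian spin manifolds, arXiv:2601.22886.
\bibitem[MM19]{MM19} A. Maalaoui, V. Martino, Characterization of the Palais-Smale sequences for the conformal Dirac-Einstein problem and applications, J. Differential Equations 266 (2019), 2493--2541.
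\bibitem[MaMo02]{MaMo02} A. Malchiodi, M. Montenegro, Boundary concentration phenomena for a singularly perturbed elliptic problem, Comm. Pure Appl. Math. 55 (2002), 1507--1568.
\bibitem[MN17]{MN17} O. M\"uller, N. Nowaczyk, A universal spinor bundle and the Einstein-Dirac-Maxwell equation as a variational theory, Lett. Math. Phys. 107 (2017), 933--961.
\bibitem[Nas56]{Nas56} J. Nash, The imbedding problem for Riemannian manifolds, Ann. of Math. 63 (1956), 20--63.
\bibitem[OPS88]{OPS88} B. Osgood, R. Phillips, P. Sarnak, Compact isospectral sets of surfaces, J. Funct. Anal. 80 (1988), 212--234.
\bibitem[Sak67]{Sak67} A. D. Sakharov, Vacuum quantum fluctuations in curved space and the theory of gravitation, Dokl. Akad. Nauk SSSR 177 (1967), 70--71.
\bibitem[Sch51]{Sch51} J. Schwinger, On gauge invariance and vacuum polarization, Phys. Rev. 82 (1951), 664--679.
\bibitem[Zwo12]{Zwo12} M. Zworski, Semiclassical Analysis, Amer. Math. Soc., 2012.
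\end{thebibliography}

\end{document}
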